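\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\rep}{\widehat{\Lambda}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dual}{\mathbb{D}}

\title[Two non-orbit algebras, by hand]
{Two non-orbit $3$-representation-finite\\ symmetric algebras, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kringeland showed with the help of a computer that two symmetric
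  algebras are $3$-representation-finite without being orbit algebras
  of repetitive categories.  We give an elementary proof that needs no
  computer and works over every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$.  A finite-dimensional algebra is called
$d$-representation-finite when it has a $d$-cluster-tilting module,
meaning a module $M$ for which both of the classes
\begin{equation*}
  \{X:\Ext^{i}(M,X)=0\text{ for }0<i<d\},\qquad
  \{X:\Ext^{i}(X,M)=0\text{ for }0<i<d\}
\end{equation*}
equal $\add M$.  Darp\"o and Iyama~\cite{DI} obtained many
self-injective examples as orbit algebras of repetitive categories,
and asked whether these exhaust the self-injective examples over an
algebraically closed field of characteristic zero.
Kringeland~\cite{K} showed that they do not, by proving the following
theorem over such fields.  Here $A$ is presented like the
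quaternion-type algebra $Q(3\mathcal A)^{2}_{2}$, and $S$ is a
$3$-spherical weighted surface algebra.

\begin{maintheorem}\label{thm:main}
  Over any field, the symmetric algebras $A$ and $S$ are
  $3$-representation-finite, and neither is isomorphic to an orbit
  algebra of the repetitive category of a finite-dimensional algebra.
\end{maintheorem}

The proof in~\cite{K} uses a computer to check that the algebras are
symmetric, to find the traces of their derivations, and to calculate
$\Ext$-groups and global dimensions of endomorphism algebras.  In
characteristic two, $A$ had been shown to be $3$-representation-finite
by B\"ohmler and Marczinzik~\cite{BM}, also by computer.  We treat $A$
and $S$ together, and use only textbook facts.

For the first assertion we take modules found in~\cite{K} and verify
the definition directly.  They enlarge a module $M_{0}$ of
Erdmann~\cite{E}, who had already described the modules orthogonal to
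$M_{0}$, using periodicity and the classification of string and band
modules.  We recover her description by splitting a vector space in
two.  A single explicit complex gives both this splitting and the
$\Ext$-groups that remain.  For the second assertion we follow
\cite{K} in looking for an obstruction among gradings.  In place of
the averaged level grading and the trace formula used there, we take
the $\ZZ$-grading that every orbit algebra has by definition and look
at the degree of the socle.

\section{Paths in \texorpdfstring{$A$}{A} and \texorpdfstring{$S$}{S}}
\label{sec:algebras}

We fix a field $k$ and put $\dual=\Hom_{k}(-,k)$.  Modules are
finite-dimensional right modules, and paths are read from left to
right.  The quivers of $A$ and $S$ are
\begin{equation*}
  \begin{tikzcd}[column sep=3em]
    1 \arrow[r,shift left,"b"]
    & 2 \arrow[l,shift left,"y"] \arrow[r,shift left,"d"]
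    & 3 \arrow[l,shift left,"n"]
  \end{tikzcd}
  \qquad\text{and}\qquad
  \begin{tikzcd}[row sep=0.6em]
    & b_{i} \arrow[dr,"s_{i}"] & \\
    a_{i} \arrow[ur,"g_{i}"] & & a_{i+1} \arrow[dl,"r_{i}"] \\
    & d_{i} \arrow[ul,"q_{i}"] &
  \end{tikzcd}
  \quad(i\in\ZZ/3).
\end{equation*}
The relations of $A$ are
\begin{gather*}
  byb=bdnybdn,\quad yby=dnybdny,\quad ndn=nybdnyb,\quad dnd=ybdnybd,\\
  bybd=ndny=0,
\end{gather*}
and those of $S$ are the cyclic index shifts of
\begin{gather*}
  g_{1}s_{1}r_{1}=r_{3}q_{3}r_{2}q_{2}r_{1},\qquad
  r_{1}q_{1}g_{1}=g_{2}s_{2}g_{3}s_{3}g_{1},\\
  q_{1}g_{1}s_{1}=q_{1}r_{3}q_{3}r_{2}q_{2},\qquad
  s_{1}r_{1}q_{1}=s_{1}g_{2}s_{2}g_{3}s_{3},\\
  s_{1}g_{2}s_{2}r_{2}=q_{1}r_{3}q_{3}g_{3}=0.
\end{gather*}
From now on $C$ is either algebra, with $N=8$ for $A$ and $N=6$ for
$S$.  We write $e_{w}$ for the trivial path at a vertex $w$ and put
$P_{w}=e_{w}C$.

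As in~\cite{K}, the \emph{waist} consists of the vertex $2$, or of the
vertices $a_{i}$.  The remaining vertices are \emph{outer}, and every
path alternates between the two kinds.  An outer vertex $u$ has a
single incoming arrow $\alpha_{u}$ and a single outgoing arrow
$\beta_{u}$.  Put $\bar u=u$ for $A$, and let $u\mapsto\bar u$ swap
$b_{i}$ and $d_{i}$ for $S$.  A \emph{passage} is a path
$\beta_{u}\alpha_{v}$ through the waist, and the passages
$t_{u}=\beta_{u}\alpha_{\bar u}$ are the \emph{turns}.  Thus the turns
are $by$, $nd$ for $A$ and $s_{i}r_{i}$, $q_{i}g_{i}$ for $S$.  A path
without turns is \emph{straight}.

The straight paths of length $N$ are the rotations of $(ybdn)^{2}$, or
of $g_{1}s_{1}g_{2}s_{2}g_{3}s_{3}$ and
$r_{3}q_{3}r_{2}q_{2}r_{1}q_{1}$.  We call them \emph{long cycles},
and we call the rotations of the cycles $t_{u}t_{\bar u}$
\emph{squares}.  Each arrow $\gamma$ begins exactly one square and one
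long cycle, and the relations other than the zero relations say that
\begin{equation}\label{eq:rel}
  p=p'\quad\text{if $\gamma p$ is a square and $\gamma p'$ is a long cycle.}
\end{equation}

The next lemma belongs to the general theory of weighted surface
algebras~\cite{ES}.  In our two cases it is quickly proved.

\begin{lemma}\label{lem:basis}
  \leavevmode
  \begin{enumerate}
    \item[(a)] A path containing both a turn and a straight passage is
          zero in $C$.
    \item[(b)] All squares and long cycles at a vertex $w$ give the
          same element $\omega_{w}$ of $C$.  Every arrow annihilates it
          on both sides.
    \item[(c)] The straight paths of length less than $N$, the turns
          and the $\omega_{w}$ form a basis of $C$, and $C$ is
          symmetric.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Such a path contains a turn next to a straight passage.  Up to
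  index shifts, the resulting path of length four is a zero relation
  or one of
  \begin{align*}
    bdnd&=(bybd)nybd=0, &
    s_{1}r_{1}q_{1}r_{3}&=s_{1}g_{2}(s_{2}g_{3}s_{3}r_{3})=0,\\
    nyby&=(ndny)bdny=0, &
    q_{1}g_{1}s_{1}g_{2}&=q_{1}r_{3}(q_{3}r_{2}q_{2}g_{2})=0.
  \end{align*}

  (b) By~\eqref{eq:rel}, a square equals the long cycle with the same
  first arrow, and also the long cycle with the same last arrow.  At a
  waist vertex $a$ these are the two different long cycles, so the
  first claim follows.  To multiply $\omega_{a}$ by an adjacent arrow,
  choose the long cycle that makes a turn with this arrow and
  apply~(a).  For outer $u$, the products $\omega_{u}\beta_{u}$ and
  $\alpha_{u}\omega_{u}$ are paths that properly contain a long cycle
  at a waist vertex, so they vanish too.

  (c) By (a) and (b), a non-zero path is either straight of length at
  most $N$ or a subpath of a square.  Hence the listed elements span
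  $C$, by~\eqref{eq:rel}.

  Define a linear form $\tau$ on the path algebra to be $1$ on squares
  and long cycles and $0$ on all other paths.  Rotation preserves
  these cycles, so $\tau(fh)=\tau(hf)$.  None of them contains a zero
  relation.  For $p,p'$ as in~\eqref{eq:rel} and a path $h$, the values
  $\tau(ph)$ and $\tau(p'h)$ are both $1$ if $h=\gamma$ and both $0$
  otherwise.  So $\tau$ descends to $C$.

  Let $f$ be a non-trivial linear combination of the listed elements,
  each $\omega_{w}$ being represented by one long cycle.  If only turns
  occur, then $\tau(ft_{\bar u})$ is the coefficient of $t_{u}$.
  Otherwise let $p$ be a shortest straight path that occurs, and
  extend it to a long cycle $pp^{*}$.  Then $\tau(fp^{*})$ is the
  coefficient of $p$.  Indeed $\tau(t_{u}p^{*})=0$ because $p^{*}$ is
  straight, and for any other straight $p'$ in $f$ the product
  $p'p^{*}$ is too long to be a square and is not a long cycle.  In
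  both cases $\tau(fC)\neq0$.  This proves linear independence, and
  also that the symmetric associative form $\tau(fh)$ is
  non-degenerate.
\end{proof}

It follows that the arrows generate $J=\rad C$, that the socle of
$P_{w}$ is $k\omega_{w}$, and that
\begin{equation}\label{eq:J}
  J^{N+1}=0,\qquad t_{u}J^{3}=J^{3}t_{u}=0.
\end{equation}
Moreover $\dim P_{a}=2N$ for $a$ in the waist and $\dim P_{u}=N+2$ for
outer $u$.  Finally, reversing paths and swapping $\alpha_{u}$ with
$\beta_{\bar u}$ preserves turns, squares and long cycles.  By
\eqref{eq:rel} and Lemma~\ref{lem:basis}(a) this defines an
anti-automorphism $\theta$ of $C$.

\section{\texorpdfstring{$A$}{A} and \texorpdfstring{$S$}{S} do not come from repetitive categories}
\label{sec:orbit}

Let $\Lambda$ be a finite-dimensional algebra with a complete set of
primitive orthogonal idempotents $\varepsilon_{i}$.  Its repetitive
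category $\rep$ has objects $i[\ell]$ for $\ell\in\ZZ$; see~\cite{DI}.
The morphisms within a level $\ell$ are given by $\Lambda$, those from
level $\ell$ to level $\ell+1$ by $\dual\Lambda$, and there are no
others.  All we need is that the endomorphism rings
$\varepsilon_{i}\Lambda\varepsilon_{i}$ of the objects are local and
that
\begin{equation}\label{eq:oneway}
  \rep(i[0],i[1])\neq0,\qquad \rep(i[1],i[0])=0.
\end{equation}
Let $\varphi$ be an admissible automorphism of $\rep$, so that
$\varphi^{j}x\not\cong x$ for all objects $x$ and all $j\neq0$.  Choose
a set $\mathcal R$ of representatives for the orbits of objects.  The
orbit algebra is
\begin{equation*}
  \rep/\langle\varphi\rangle
  =\bigoplus_{j\in\ZZ}\ \bigoplus_{x,x'\in\mathcal R}\rep(x,\varphi^{j}x'),
\end{equation*}
where the product of $f\colon x\to\varphi^{j}x'$ and
$h\colon x'\to\varphi^{j'}x''$ is $\varphi^{j}(h)\circ f$.  It is
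$\ZZ$-graded by $j$.

We shall use a standard remark on gradings $C=\bigoplus_{j\in\ZZ}C_{j}$.
Homogeneous elements of non-zero degree are nilpotent, and $C/J$ is a
product of fields.  Hence $C_{j}\subseteq J$ for $j\neq0$, and so $J$
and its powers are graded ideals.

\begin{proposition}\label{prop:orbit}
  If $C\cong\rep/\langle\varphi\rangle$, then $C$ has a $\ZZ$-grading
  in which $C_{0}$ contains every $e_{w}$ but not every $\omega_{w}$.
\end{proposition}

\begin{proof}
  We may assume that $\mathcal R$ contains $x=i[0]$ for some $i$.
  Transport the grading above to $C$.  The identity morphisms of the
  objects in $\mathcal R$ become orthogonal idempotents of degree zero
  with sum $1$.  Each such idempotent $e$ is primitive, because
  $eCe/eJe$ is a quotient of the local ring $eC_{0}e$.  Any two
  complete sets of primitive orthogonal idempotents are conjugate, so
  after an inner automorphism these idempotents are the $e_{w}$.

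  Write $i[1]=\varphi^{j}x'$ with $x'\in\mathcal R$, and let $x,x'$
  correspond to the vertices $w,w'$.  Then~\eqref{eq:oneway} says that
  $e_{w}C_{j}e_{w'}$ contains some $f\neq0$, while
  $e_{w'}C_{-j}e_{w}=0$.  The submodule $fC$ of $P_{w}$ contains the
  socle, so $\omega_{w}=fh$ with $h\in e_{w'}Ce_{w}$.  As $h$ has no
  component of degree $-j$, the element $\omega_{w}$ has no component
  of degree zero.
\end{proof}

The second assertion of Theorem~\ref{thm:main} therefore follows from
the next result.

\begin{proposition}\label{prop:degree}
  In any $\ZZ$-grading of $C$ with all $e_{w}$ in $C_{0}$, all
  $\omega_{w}$ lie in $C_{0}$.
\end{proposition}

\begin{proof}
  An arrow $\gamma\colon w\to w'$ spans the graded space
  $e_{w}(J/J^{2})e_{w'}$, so it is congruent modulo $J^{2}$ to a
  homogeneous element, of degree $\deg\gamma$ say.  Extend $\deg$
  additively to paths.  A path $p$ of length $m$ is then congruent
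  modulo $J^{m+1}$ to a homogeneous element of degree $\deg p$.  Since
  $J^{N+1}=0$, each $\omega_{w}$ is homogeneous, with the degree of a
  long cycle at $w$.

  Let $\tilde t_{u}$ be the component of $t_{u}$ in degree
  $\deg t_{u}$, so that $t_{u}-\tilde t_{u}\in J^{3}$.  As $J^{3}$ is
  graded, \eqref{eq:J} gives $\tilde t_{u}J^{3}=0$, and hence
  \begin{equation*}
    \tilde t_{u}\tilde t_{\bar u}=\tilde t_{u}t_{\bar u}
    =t_{u}t_{\bar u}=\omega_{u}.
  \end{equation*}
  Thus the square and the long cycle at any outer vertex have the same
  degree.

  For $A$ this reads $2\deg(by)=2\deg(by)+2\deg(nd)=2\deg(nd)$, so the
  long cycles have degree zero.  For $S$ it shows that the three
  squares $g_{i}s_{i}r_{i}q_{i}$ and the long cycles
  $g_{1}s_{1}g_{2}s_{2}g_{3}s_{3}$ and
  $r_{3}q_{3}r_{2}q_{2}r_{1}q_{1}$ have a common degree $j$.  The three
  squares use every arrow once, and so do the two long cycles.  Hence
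  $3j=2j$, and $j=0$.
\end{proof}

\section{Verifying the cluster-tilting modules}
\label{sec:RF}

A \emph{segment} is a straight path $p=\gamma_{1}\cdots\gamma_{m}$ of
length $m\leq N-2$ with both ends in the waist; its length is even.
Let $U(p)$ be the uniserial module with basis $x_{0},\dots,x_{m}$
placed at the successive vertices of $p$, where
$x_{i-1}\gamma_{i}=x_{i}$ and all other products of a basis vector
with an arrow are zero.  The relations hold because turns and paths of
length $N-1$ act as zero.  For $m=0$ we get the simple modules at the
waist, and for $m=N-2$ the modules called \emph{arms} in~\cite{K}.
Erdmann's module $M_{0}$ is the direct sum of $C$, these simple
modules and the arms.

We first write down the beginning of a projective resolution of each
$U(p)$.  Maps between projectives are left multiplications on columns.

\begin{lemma}\label{lem:res}
  Let $p$ be a segment of length $m$ starting at $a$.
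  \begin{enumerate}
    \item[(a)] If $m=N-2$, let $\alpha_{u}$ be the arrow out of $a$
          that does not begin $p$, and let $c$ be the target of
          $\beta_{u}$.  Then there is an exact sequence
          \begin{equation*}
            P_{c}\xrightarrow{\beta_{u}}P_{u}\xrightarrow{\omega_{u}}
            P_{u}\xrightarrow{\alpha_{u}}P_{a}\to U(p)\to0.
          \end{equation*}
    \item[(b)] If $m\leq N-4$, let $p$ end at $c$ and extend it to a
          long cycle $p\alpha_{u}z\beta_{v}$.  Put $z'=0$ if $m>0$.  If
          $m=0$, let $\alpha_{\bar v}z'\beta_{\bar u}$ be the other long
          cycle at $a$.  Then there is an exact sequence
          \begin{equation*}
            P_{c}\xrightarrow{\partial_{3}}P_{v}\oplus P_{\bar u}
            \xrightarrow{\partial_{2}}P_{u}\oplus P_{\bar v}
            \xrightarrow{\partial_{1}}P_{a}\to U(p)\to0,
          \end{equation*}
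          \begin{equation*}
            \partial_{1}=\begin{pmatrix}p\alpha_{u}&\alpha_{\bar v}\end{pmatrix},
            \qquad
            \partial_{2}=\begin{pmatrix}z&-t_{u}\\-t_{\bar v}&z'\end{pmatrix},
            \qquad
            \partial_{3}=\begin{pmatrix}\beta_{v}p\\ \beta_{\bar u}\end{pmatrix}.
          \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  The kernel of $P_{a}\to U(p)$ is spanned by the basis elements of
  $P_{a}$ that are not initial subpaths of $p$.

  (a) By~\eqref{eq:rel}, $\alpha_{u}t_{u}$ equals the straight path of
  length $N-1$ extending $p$, so this kernel is $\alpha_{u}C$.  Its
  dimension is $N+1=\dim P_{u}-1$.  Hence $\alpha_{u}$ has kernel
  $k\omega_{u}$, and $\omega_{u}$ has kernel $\rad P_{u}=\beta_{u}C$.

  (b) The arrow $\alpha_{\bar v}$ leaves $a$ and does not begin the
  chosen long cycle.  So the kernel above is the image of
  $\partial_{1}$, and $\rank\partial_{1}=2N-m-1$.  The form $\tau$
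  identifies the dual of $\partial_{3}$ with a map whose image is
  $C\beta_{v}p+C\beta_{\bar u}$.  Applying $\theta$ turns this into the
  image of $\partial_{1}$ for the segment $\theta(p)$.  Hence
  $\rank\partial_{3}=2N-m-1$ as well.

  The entries of $\partial_{1}\partial_{2}$ and
  $\partial_{2}\partial_{3}$ are
  \begin{equation*}
    p\alpha_{u}z-\alpha_{\bar v}t_{\bar v},\qquad
    \alpha_{\bar v}z'-p\alpha_{u}t_{u},\qquad
    z\beta_{v}p-t_{u}\beta_{\bar u},\qquad
    z'\beta_{\bar u}-t_{\bar v}\beta_{v}p.
  \end{equation*}
  The first and third vanish by~\eqref{eq:rel}.  The other two vanish
  by~\eqref{eq:rel} if $m=0$ and by Lemma~\ref{lem:basis}(a) if $m>0$.

  The two middle modules have dimension $2N+4$, so it remains to show
  that $\rank\partial_{2}\geq m+5$.  The path $z$ has length
  $N-m-2\geq2$.  Multiply the first column of $\partial_{2}$ on the
  right by the straight paths from $v$ of lengths $0,\dots,m+2$.
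  Together with the second column this gives $m+4$ vectors in the
  image whose first entries are linearly independent.  One more vector
  is the first column times $t_{v}$, which has entries $zt_{v}=0$ and
  $-\omega_{\bar v}\neq0$.
\end{proof}

For $p$ as in~(b) and any module $X$, the groups $\Ext^{1}(U(p),X)$
and $\Ext^{2}(U(p),X)$ are therefore the cohomology at the two inner
terms of
\begin{equation}\label{eq:complex}
  Xe_{a}\xrightarrow{\partial_{1}}Xe_{u}\oplus Xe_{\bar v}
  \xrightarrow{\partial_{2}}Xe_{v}\oplus Xe_{\bar u}
  \xrightarrow{\partial_{3}}Xe_{c},
\end{equation}
where the matrices now act on rows from the right.  We use this first
to give a new proof of Erdmann's description~\cite[Section~5]{E}.

\begin{proposition}\label{prop:perp}
  An indecomposable non-projective module $X$ satisfies
  $\Ext^{1}(M_{0},X)=\Ext^{2}(M_{0},X)=0$ if and only if $X\cong U(p)$
  for some segment $p$.
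\end{proposition}

\begin{proof}
  Every $\omega_{w}$ annihilates $X$, since otherwise the injective
  module $P_{w}$ would embed in $X$.  By Lemma~\ref{lem:res}(a), the
  groups $\Ext^{1}$ and $\Ext^{2}$ from the arms to $X$ vanish exactly
  when
  \begin{enumerate}
    \item[(i)] for each outer $u$, the arrow $\alpha_{u}$ maps onto
          $Xe_{u}$ and $\beta_{u}$ is injective on $Xe_{u}$.
  \end{enumerate}
  Assume (i).  Let $h\colon u\to v$ be a turn, or a straight path of
  length $N-2$ between outer vertices.  Then $\alpha_{u}h\beta_{v}$ is
  a square or a long cycle, so it acts as zero, and by (i) so does
  $h$.  For $m=0$ the middle map in~\eqref{eq:complex} is thus zero.
  Hence $\Ext^{1}$ and $\Ext^{2}$ from the waist simples to $X$ vanish
  exactly when
  \begin{enumerate}
    \item[(ii)] at each waist vertex $a$, the two outgoing arrows give
          a surjection $Xe_{a}\to Xe_{u}\oplus Xe_{\bar v}$ and the two
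          incoming arrows give an injection
          $Xe_{v}\oplus Xe_{\bar u}\to Xe_{a}$.
  \end{enumerate}
  Every $U(p)$ satisfies (i) and (ii), as one sees from its basis.

  Conversely, suppose that $X$ satisfies them.  Inside $Xe_{a}$ we have
  \begin{equation*}
    I=X\beta_{v}\ \subseteq\ K=\ker\alpha_{\bar v},\qquad
    I'=X\beta_{\bar u}\ \subseteq\ K'=\ker\alpha_{u},
  \end{equation*}
  because turns act as zero.  By (ii), $I\cap I'=0$ and $K+K'=Xe_{a}$.
  Take bases of $I$ and $I'$ and complete their union to a basis of
  $Xe_{a}$ with vectors from $K\cup K'$.  This gives
  \begin{equation*}
    Xe_{a}=L\oplus L',\qquad I\subseteq L\subseteq K,\qquad
    I'\subseteq L'\subseteq K'.
  \end{equation*}
  Now split each waist vertex of the quiver in two, one copy for each
  of the straight passages $\beta_{v}\alpha_{u}$ and
  $\beta_{\bar u}\alpha_{\bar v}$.  The new quiver is a disjoint union
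  of oriented cycles.  Placing $L$ and $L'$ at the two copies makes $X$
  a nilpotent representation of it, still indecomposable.  Such a
  representation is a module over a Nakayama algebra and hence
  uniserial~\cite[Section~VI.2]{ARS}.  So $X$ has a basis
  $x_{0},\dots,x_{m}$ that follows a straight path $p$.  Both ends of
  $p$ lie in the waist by (i), and $m<N$ because the $\omega_{w}$ act
  as zero.  Thus $p$ is a segment and $X\cong U(p)$.
\end{proof}

The same complex determines the extensions that are left.

\begin{proposition}\label{prop:ext}
  Let $p$ and $p'$ be segments of lengths $2$ and $m$.  Then
  \begin{align*}
    \Ext^{1}(U(p),U(p'))\neq0&\iff 0<m<N-2\text{ and $pp'$ is a straight path},\\
    \Ext^{2}(U(p),U(p'))\neq0&\iff 0<m<N-2\text{ and $p'p$ is a straight path}.
  \end{align*}
\end{proposition}

\begin{proof}
  Take $X=U(p')$ in~\eqref{eq:complex}.  The middle map is
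  $(x,x')\mapsto(xz,0)$.  By (ii) at $a$ the image of the first map
  contains $0\oplus Xe_{\bar v}$, and by (ii) at $c$ the kernel of the
  last map lies in $Xe_{v}\oplus0$.  So we may compute the cohomology
  from
  \begin{equation*}
    Xe_{a}\xrightarrow{p\alpha_{u}}Xe_{u}\xrightarrow{z}Xe_{v}
    \xrightarrow{\beta_{v}p}Xe_{c}.
  \end{equation*}
  These paths have lengths $3$, $N-4$ and $3$, and each map sends basis
  vectors to distinct basis vectors or to zero.  Note that there is
  only one straight path of a given length into, or out of, an outer
  vertex.

  A vector $x_{i}\in Xe_{u}$ has odd index.  It lies outside the image
  exactly when $i=1$, and in the kernel exactly when $i+N-4>m$.  Hence
  $\Ext^{1}\neq0$ if and only if $p'$ begins with $\alpha_{u}$ and
  $m<N-3$.  Likewise, a vector $x_{i}\in Xe_{v}$ lies in the kernel
  exactly when $i=m-1$, and outside the image exactly when $i<N-4$.
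  Hence $\Ext^{2}\neq0$ if and only if $p'$ ends with $\beta_{v}$ and
  $m<N-3$.  Since $m$ is even, these are the stated conditions.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.  In the
notation of~\cite{K}, the two modules below are $M_{0}\oplus U$ and
$M_{0}\oplus B_{1}\oplus D_{2}$.

\begin{theorem}\label{thm:RF}
  The $A$-module $M_{0}\oplus U(yb)$ and the $S$-module
  $M_{0}\oplus U(g_{1}s_{1})\oplus U(r_{1}q_{1})$ are
  $3$-cluster-tilting.
\end{theorem}

\begin{proof}
  Write $M$ for the module in question, and let $\mathcal X$ be the
  class of modules $X$ with $\Ext^{1}(M,X)=\Ext^{2}(M,X)=0$.  It
  contains the projectives, which are injective.  By
  Proposition~\ref{prop:perp} its other indecomposables have the form
  $U(p')$, and by Proposition~\ref{prop:ext} the waist simples and the
  arms are among them.  Consider the segments $p'$ of the remaining
  lengths.

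  For $A$ these are $yb$, $dn$, $dnyb$ and $ybdn$.  The straight paths
  \begin{equation*}
    yb\cdot dn,\qquad yb\cdot dnyb,\qquad ybdn\cdot yb
  \end{equation*}
  exclude the last three, whereas $U(yb)\in\mathcal X$ because
  $yb\cdot yb$ is not straight.  For $S$ they are the $g_{i}s_{i}$ and
  $r_{i}q_{i}$.  The straight paths
  \begin{equation*}
    g_{1}s_{1}\cdot g_{2}s_{2},\qquad g_{3}s_{3}\cdot g_{1}s_{1},\qquad
    r_{1}q_{1}\cdot r_{3}q_{3},\qquad r_{2}q_{2}\cdot r_{1}q_{1}
  \end{equation*}
  exclude those with $i\neq1$, whereas no product of two factors from
  $\{g_{1}s_{1},r_{1}q_{1}\}$ is a straight path.  In both cases
  $\mathcal X=\add M$.

  Finally, twisting $\dual X$ by $\theta$ gives a duality
  $X\mapsto X^{*}$ on right modules, with $C^{*}\cong C$ and
  $U(p)^{*}\cong U(\theta(p))$.  Since $\theta$ fixes $yb$ and swaps
  $g_{1}s_{1}$ with $r_{1}q_{1}$, we have $M^{*}\cong M$.  The groups
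  $\Ext^{i}(X,M)\cong\Ext^{i}(M,X^{*})$ therefore vanish for $i=1,2$
  exactly when $X^{*}\in\add M$, that is, when $X\in\add M$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal{\o},
\emph{Representation theory of Artin algebras},
Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem{BM}
B.~B\"ohmler and R.~Marczinzik,
\emph{A cluster tilting module for a representation-infinite block of
a group algebra}, arXiv:2101.10217 (2021).

\bibitem{DI}
E.~Darp\"o and O.~Iyama,
\emph{$d$-representation-finite self-injective algebras},
Adv. Math. 362 (2020), 106932.

\bibitem{E}
K.~Erdmann,
\emph{Some cluster tilting modules for weighted surface algebras},
arXiv:2101.11499 (2021).

\bibitem{ES}
K.~Erdmann and A.~Skowro\'nski,
\emph{Weighted surface algebras: general version},
J. Algebra 544 (2020), 170--227; corrigendum, J. Algebra 569 (2021),
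875--889.

\bibitem{K}
T.~Kringeland,
\emph{Non-orbit $3$-representation-finite symmetric algebras},
arXiv:2607.18497 (2026).

\end{thebibliography}

\end{document}
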